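\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\conngon}{conn.gon}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Connecting gonality via traces along pencils]
{Connecting gonality of abelian and holomorphic symplectic varieties via traces along pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

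\begin{abstract}
We prove that the curves of gonality $k$ through a very general point of an abelian
variety, or of a holomorphic symplectic variety, sweep out at most $2k-2$ dimensions.
Hence every projective hyperk\"ahler manifold of dimension $2n$ has connecting gonality
at least $n+1$, and every abelian variety of dimension $g$ has connecting gonality at
least $g/2+1$. The first bound is attained for all $n\le 11$. No genericity assumption is
made on the variety. These results extend Pirola's theorem on hyperelliptic curves to
arbitrary gonality, and they strengthen the bounds of Alzati and Pirola for the degree of
irrationality.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of positive dimension. The gonality of an
irreducible curve on $X$ is the least degree of a pencil on its normalization, i.e.\ of a
map onto $\PP^1$. For $\nu\ge 1$, denote by $\gon_\nu(X)$ the least $k$ such that $\nu$
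general points of $X$ lie on an irreducible curve of gonality at most $k$. The first two of
these numbers are the \emph{covering gonality} and the \emph{connecting gonality}
(cf.~\cite{bdelu}), and one has
\begin{equation}\label{chain}
\covgon(X)=\gon_1(X)\le\conngon(X)=\gon_2(X)\le\gon_3(X)\le\dots\le\irr(X).
\end{equation}
Here $\irr(X)$ is the least degree of a dominant rational map
$X\dashrightarrow\PP^{\dim X}$. In this paper we bound the connecting gonality from below
in terms of holomorphic forms.

The use of holomorphic forms as obstructions to rational equivalence is due to
Mumford~\cite{mumford}. By this method Alzati and Pirola~\cite{length} showed that
$\irr(X)\ge m+1$ if $X$ carries $m$ holomorphic forms of positive degree with non-zero
product. In particular
\begin{equation}\label{ap}
\irr(A)\ge g+1,\qquad \irr(X)\ge n+1
\end{equation}
for every abelian variety $A$ of dimension $g$ and every holomorphic symplectic variety $X$
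of dimension $2n$ (see also~\cite{voisin-hk}). No such bound holds at the other end
of~\eqref{chain}. Indeed, a product of elliptic curves and the Hilbert scheme $S^{[n]}$ of
an elliptic K3 surface have covering gonality two, whatever their dimension.

This leaves the question of whether the connecting gonality of abelian and symplectic
varieties must grow with the dimension. The known lower bounds for $\conngon$ mostly come
from positivity of the canonical bundle (cf.~\cite{bdelu,moving}), which is absent here.
For \emph{very general} abelian varieties the covering gonality already grows, by work of
Pirola~\cite{pirola}, Alzati--Pirola~\cite{orbits}, Voisin~\cite{voisin} and
Martin~\cite{martin}, but the proofs use specialization in moduli. For an \emph{arbitrary}
abelian variety $A$, the closest results known to us are the following.
\begin{itemize}
\item Hyperelliptic curves on $A$ are rigid up to translation~\cite{pirola}. So those
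through a given point sweep out at most two dimensions, and $\conngon(A)\ge3$ if $g\ge 3$.
\item Each rational equivalence class of effective zero-cycles of degree $k$ has dimension
at most $k-1$, and so has the set of $x\in A$ such that $k\{x\}$ is rationally equivalent
to $k\{0\}$~\cite{voisin}.
\end{itemize}
Rigidity fails for trigonal curves (cf.\ section~\ref{sec-ex-abelian}). The second result
does not cover a general family of $k$-gonal curves, since the class of the fibers of the
pencil may vary with the curve.

We answer the question affirmatively. The first theorem is proved in
section~\ref{sec-even}, and its last assertion in section~\ref{sec-examples}.

\begin{theorem}\label{thm-symp}
Let $X$ be a smooth projective variety and let $\sigma$ be a holomorphic $2$-form on $X$.
\begin{enumerate}
\item If $\sigma^n\neq0$, then $\conngon(X)\ge n+1$.
\item Assume that $\dim X=2n$ and that $\sigma$ is everywhere non-degenerate. Then the
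pairs of points lying on an irreducible curve of gonality at most $k$ are contained in a
countable union of subvarieties of $X\times X$ of dimension at most $2n+2k-2$. The curves
of gonality at most $k$ through a very general point of $X$ are contained in a countable
union of subvarieties of dimension at most $2k-2$.
\end{enumerate}
Moreover, for each $2\le k\le 12$ there is a K3 surface $S$ such that
$\conngon(S^{[k-1]})=k$ and such that the bounds in {\rm(2)} are attained on $S^{[n]}$ for
all $n\ge k-1$.
\end{theorem}

On abelian varieties we can treat any number of points (section~\ref{sec-abelian}).

\begin{theorem}\label{thm-ab}
Let $A$ be an abelian variety of dimension $g$ and let $\nu\ge2$. The points
\[
(x_1-x_\nu,\dots,x_{\nu-1}-x_\nu)\in A^{\nu-1},
\]
where $x_1,\dots,x_\nu$ lie on an irreducible curve of gonality at most $k$, are contained
in a countable union of subvarieties of dimension at most $\nu(k-1)$. Consequently
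$\gon_\nu(A)\ge g+1-g/\nu$. In particular
\[
\conngon(A)\ge \frac g2+1\qquad\text{and}\qquad \gon_{g+1}(A)\ge g+1 .
\]
\end{theorem}

For $k=2$ the estimate $\nu(k-1)$ is the one given by Pirola's theorem. In view
of~\eqref{chain}, Theorems~\ref{thm-symp} and~\ref{thm-ab} imply both inequalities
in~\eqref{ap}. Through the Albanese map, Theorem~\ref{thm-ab} applies to any irregular
variety. For instance, a product of $n$ curves of genus at least two has connecting
gonality at least $n+1$ (Corollary~\ref{cor-alb}). Forms of higher degree give the
following.

\begin{theorem}\label{thm-prod}
Let $X_1,\dots,X_m$ be smooth projective varieties, each with a non-zero holomorphic
$p$-form, where $p\ge2$ is even. Then
\[
\conngon(X_1\times\dots\times X_m)\ge \frac{2m}{p}+1 .
\]
Hence $\conngon(X^m)$ grows at least linearly in $m$ whenever $X$ has a non-zero
holomorphic form of some positive degree.
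\end{theorem}

The proof of~\eqref{ap} uses the vanishing of traces of holomorphic forms. For a family of
curves with pencils, the traces are forms on the parameter space, and they need not
vanish. We eliminate them by comparing different fibers of the same pencil. The comparison
is effective because, although nothing is known about two points of one fiber, \emph{any}
two points taken from two general fibers form a general pair of points on the curve.

We do not know whether the bound $g/2+1$ is optimal for $g\ge3$, nor whether the bound
$n+1$ is attained for all $n$.

\section{Preliminaries}

\subsection{Families of pencils}

\begin{dfn}\label{def-family}
A \emph{family of pencils of degree $k$} on $X$ consists of a smooth irreducible variety
$T$, a smooth projective morphism $\cC\to T$ whose fibers are connected curves, a finite
$T$-morphism $\varphi:\cC\to T\times\PP^1$ of degree $k$, and a morphism $f:\cC\to X$.
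\end{dfn}

The $\nu$-fold fiber product $\cC^\nu=\cC\times_T\dots\times_T\cC$ is smooth and
irreducible. We denote by $f_\nu:\cC^\nu\to X^\nu$ the map induced by $f$, and by
$\Sigma_\nu\subset X^\nu$ the closure of its image. The next lemma is standard.

\begin{lemma}\label{lem-families}
Let $k\ge 1$ and $\nu\ge2$.
\begin{enumerate}
\item There are countably many families of pencils of degree at most $k$ on $X$ such that
each irreducible curve of gonality at most $k$ is of the form $f(\cC_t)$ for one of them.
\item One has $\gon_\nu(X)\le k$ if and only if $\Sigma_\nu=X^\nu$ for some family of
pencils of degree at most $k$.
\item If $X'\dashrightarrow X$ is dominant, then $\gon_\nu(X)\le\gon_\nu(X')$.
\item If $X\dashrightarrow Y$ is dominant and generically finite of degree $k$, and $Y$ is
smooth, projective and rationally connected, then $\gon_\nu(X)\le k$.
\end{enumerate}
\end{lemma}

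\begin{proof}
A curve on $X$ with a pencil defines an integral curve in $\PP^1\times X$. These curves are
parametrized by countably many irreducible locally closed subsets of the Hilbert scheme.
Over a dense open part of such a subset, the normalization of the universal curve is a
family as in Definition~\ref{def-family}. Noetherian induction gives (1).

A complex variety is not a countable union of proper subvarieties, and the image of a curve
of gonality at most $k$ under a non-constant map has gonality at most $k$. Together with
(1), these two facts give (2) and (3).

For (4), take $\nu$ general points of $Y$ and a rational curve through them
(\cite[IV.3.9]{kollar}). Over an open set of $Y$ the map is finite and \'etale. So a
component of the preimage of this curve has gonality at most $k$ and contains a point over
each of the $\nu$ points. Thus one of the countably many $\Sigma_\nu$ given by (1)
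dominates $Y^\nu$, and it equals $X^\nu$ for dimension reasons.
\end{proof}

\subsection{Traces along a pencil}\label{sec-trace}

Fix a family of pencils of degree $k$ and put $B=T\times(\PP^1)^\nu$. The map
$\Phi:\cC^\nu\to B$ induced by $\varphi$ is finite of degree $k^\nu$. Let $b\in B$ be a
point over which $\Phi$ is \'etale. For $(t,y_1,\dots,y_\nu)$ in a small analytic
neighborhood of $b$, the images under $f$ of the $k$ points of $\varphi^{-1}(t,y_a)$ define
holomorphic maps
\[
x_{a,1},\dots,x_{a,k}:(B,b)\to X,\qquad a=1,\dots,\nu .
\]
For each choice of $i_1,\dots,i_\nu$, the map $(x_{1,i_1},\dots,x_{\nu,i_\nu})$ is the
composition of $f_\nu$ with a local inverse of $\Phi$.

Since $\cC^\nu$ is irreducible, $\Phi$ maps each proper closed subset of $\cC^\nu$ to a
proper closed subset of $B$. Therefore:
\begin{equation}\label{general}
\parbox{0.84\textwidth}{\emph{given a dense Zariski open subset of $\cC^\nu$, it contains
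all $k^\nu$ points of $\Phi^{-1}(b)$ when $b$ is general.}}
\end{equation}

\begin{lemma}\label{lem-trace}
Let $\eta$ be a holomorphic $p$-form on $X$, with $p\ge0$. Then the form
$\sum_{i=1}^k x_{a,i}^*\eta$ does not depend on $a$.
\end{lemma}

\begin{proof}
The trace of a holomorphic form under a finite surjective morphism of smooth varieties is
holomorphic (cf.~\cite{mumford,griffiths}). Hence the trace of $f^*\eta$ under $\varphi$ is
a holomorphic $p$-form on $T\times\PP^1$. Since $H^0(\PP^1,\mathcal O)=\CC$ and
$H^0(\PP^1,\Omega^1)=0$, it is the pullback of a form $\tau$ on $T$. For every $a$, the sum
in the statement is the pullback of $\tau$ to $B$.
\end{proof}

\section{Pairs of points and holomorphic forms of even degree}\label{sec-even}

\subsection{Two fibers of a pencil}

Take $\nu=2$ in section~\ref{sec-trace}.

\begin{prop}\label{prop-product}
If $\sigma$ is a holomorphic form of even degree on $X$, then
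\begin{equation}\label{product}
\bigwedge_{j=1}^k\left(x_{1,1}^*\sigma-x_{2,j}^*\sigma\right)=0 .
\end{equation}
\end{prop}

\begin{proof}
The forms $u_i=x_{1,i}^*\sigma$ and $v_j=x_{2,j}^*\sigma$ belong to the commutative
$\CC$-algebra $R$ of germs of forms of even degree at $b$. Lemma~\ref{lem-trace}, applied to
the powers of $\sigma$, gives $\sum_i u_i^e=\sum_j v_j^e$ for all $e\ge1$. By Newton's
identities,
\[
\prod_{i=1}^k(z-u_i)=\prod_{j=1}^k(z-v_j)\quad\text{in } R[z].
\]
Substituting $z=u_1$ gives~\eqref{product}.
\end{proof}

We combine this identity with a variant of the linear hard Lefschetz theorem.

\begin{lemma}\label{lem-lefschetz}
Let $W$ be a finite dimensional vector space, let $W_1,\dots,W_r\subset W$ be subspaces
whose sum is direct, and let $p\ge2$ be even. Let
\begin{equation}\label{blocks}
\beta=\beta_1+\dots+\beta_r,\qquad 0\ne\beta_l\in\Lambda^pW_l .
\end{equation}
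Then multiplication by $\beta$ is injective on $\Lambda^qW$ for $q<r$.
\end{lemma}

\begin{proof}
Choose a basis of $W$ containing a basis of each $W_l$, and choose a monomial $e_{I_l}$
occurring in $\beta_l$. We may assume that its coefficient is one. Multiply the basis
vectors with index outside $\bigcup_l I_l$ by $t$. As $t\to0$, the transform of $\beta$ tends
to $\sum_l e_{I_l}$. Injectivity is an open condition, invariant under $GL(W)$, so we may
assume $\beta=\sum_l e_{I_l}$.

Write $\Lambda W=\Lambda_0\otimes\Lambda_1\otimes\dots\otimes\Lambda_r$, where $\Lambda_l$
is the exterior algebra on the vectors indexed by $I_l$, and $\Lambda_0$ is the one on the
remaining vectors. Let $\mathfrak{sl}_2$ act trivially on $\Lambda_0$. For $l\ge1$, let it
act on $\Lambda_l$ as follows: the monomials $1$ and $e_{I_l}$ span the standard
representation, with weights $-1$ and $1$, and the action on the other monomials is
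trivial. Since $p$ is even, multiplication by $\beta$ is the raising operator of the tensor
product. It is therefore injective on the sum of the weight spaces of negative weight.

For $l\ge 1$, a monomial of degree $q_l$ in $\Lambda_l$ has weight at most $q_l-1$. Hence a
monomial of degree $q$ in $\Lambda W$ has weight at most $q-r<0$.
\end{proof}

\begin{cor}\label{cor-product}
Suppose that a product of $k$ elements of $\Lambda^pW$ vanishes, and that each factor has a
decomposition~\eqref{blocks} with $r$ summands (the subspaces may depend on the factor).
Then $r\le p(k-1)$.
\end{cor}

\begin{proof}
If $p(k-1)<r$, multiply the factors one at a time. By Lemma~\ref{lem-lefschetz}, each
partial product is non-zero.
\end{proof}

\subsection{Bounds for the connecting gonality}

\begin{prop}\label{prop-rank}
Let $\sigma$ be a holomorphic $2$-form on $X$. For any family of pencils of degree $k$, the
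restriction of $\mathrm{pr}_1^*\sigma-\mathrm{pr}_2^*\sigma$ to the smooth locus of
$\Sigma_2$ has rank at most $4k-4$.
\end{prop}

\begin{proof}
Let $2r$ be the generic rank of this restriction. By generic smoothness, its pullback by
$f_2$ has rank $2r$ on a dense open subset of $\cC^2$. By~\eqref{general}, for general $b$
each of the $k$ factors of~\eqref{product} has rank $2r$ at $b$. A $2$-form of rank $2r$
has a decomposition~\eqref{blocks} with $r$ summands. So Corollary~\ref{cor-product},
applied to $W=T_b^*B$, gives $r\le 2k-2$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-symp}}, parts {\rm(1)} and {\rm(2)}]
Let $k=\conngon(X)$. By Lemma~\ref{lem-families}, some family of degree at most $k$ has
$\Sigma_2=X\times X$. If $\sigma^n\ne0$, the form
$\mathrm{pr}_1^*\sigma-\mathrm{pr}_2^*\sigma$ has generic rank at least $4n$. Hence
$4n\le4k-4$, which proves (1).

In case (2) this form is symplectic on $X\times X$. Its restriction to a subspace of
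codimension $c$ in a tangent space has rank at least $4n-2c$. So, for each family of degree
at most $k$, Proposition~\ref{prop-rank} gives $\codim\Sigma_2\ge 2n-2k+2$, that is,
$\dim\Sigma_2\le 2n+2k-2$. The fiber of $\mathrm{pr}_1:\Sigma_2\to X$ over a general point
is then empty or of dimension at most $2k-2$. Both assertions follow by applying this to
the countably many families of Lemma~\ref{lem-families}(1).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-prod}}]
Let $P=X_1\times\dots\times X_m$ and let $\sigma$ be the sum of the pullbacks of the given
$p$-forms $\sigma_l$. Consider a family of pencils of degree $k$ on $P$ with
$\Sigma_2=P\times P$. At a general point of $\cC^2$ the map $f_2$ is a submersion, and none
of the $2m$ pullbacks of the forms $\sigma_l$ to $P\times P$ vanishes at the image point.
By~\eqref{general}, each factor of~\eqref{product} has, at a general $b$, a
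decomposition~\eqref{blocks} with $2m$ summands. Corollary~\ref{cor-product} gives
$2m\le p(k-1)$.

If $X$ has a non-zero holomorphic form of positive degree, then $X\times X$ has one of
positive even degree. Since $X^m$ dominates $(X\times X)^{\lfloor m/2\rfloor}$, the last
assertion follows from Lemma~\ref{lem-families}(3).
\end{proof}

\section{Curves of given gonality on abelian varieties}\label{sec-abelian}

\subsection{Linear relations among exterior powers}

The following lemma is a form of the bound of Bastianelli and Picoco~\cite{grassmannians}
on the span of linear subspaces in special position. It is also analogous to the splitting
theorem of Lovitz and Petrov~\cite{lovitz} for product tensors. We give a direct proof
based on Rado's theorem~\cite{rado}, which states the following. Let $(L_j)$ be a finite
family of subspaces of a vector space such that $\dim\sum_{j\in J}L_j\ge|J|$ for every set
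of indices $J$. Then there exist linearly independent vectors $v_j\in L_j$.

\begin{lemma}\label{lem-split}
Let $M_1,\dots,M_s:U\to V$ be linear maps between finite dimensional spaces, and let
$c_1,\dots,c_s$ be non-zero scalars such that
\[
\sum_{i=1}^s c_i\,\Lambda^pM_i=0\qquad\text{for all } p\ge0 .
\]
Then there exist a partition of $\{1,\dots,s\}$ into $h\ge 1$ blocks and a subspace
$U'\subset U$ of codimension at most $s-2h$ such that, in each block, the $c_i$ have sum
zero and the $M_i$ coincide on $U'$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_g$ be a basis of $V^*$. Put
\[
L_i=\{z-M_i^*z\mid z\in V^*\}\subset V^*\oplus U^*,\qquad
\alpha_i=\bigwedge_{l=1}^g(z_l-M_i^*z_l).
\]
Thus $\alpha_i$ generates $\Lambda^gL_i$. Expanding the product, the hypothesis gives
\begin{equation}\label{plucker}
\sum_{i=1}^s c_i\alpha_i=0 .
\end{equation}
For a non-empty set $I$ of indices let $L_I=\sum_{i\in I}L_i$. The projection $L_I\to V^*$
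is onto, and its kernel is spanned by the images of the maps $(M_i-M_j)^*$ with $i,j\in I$.
Hence the subspace $U_I\subset U$ on which the $M_i$, $i\in I$, all coincide has codimension
$\dim L_I-g$.

Choose $I\neq\emptyset$ minimizing
\[
e(I)=\dim L_I-g-|I|=\codim U_I-|I| .
\]
For $J$ disjoint from $I$, the inequality $e(I\cup J)\ge e(I)$ reads
$\dim(L_{I\cup J}/L_I)\ge|J|$. By Rado's theorem there are vectors $v_j\in L_j$,
$j\notin I$, which are linearly independent modulo $L_I$. Multiplication by
$\bigwedge_{j\notin I}v_j$ annihilates $\alpha_j$ for $j\notin I$, and it is injective on
$\Lambda^gL_I$. Therefore~\eqref{plucker} implies
\[
\sum_{i\in I}c_i\alpha_i=0 .
\]
The coefficient of $z_1\wedge\dots\wedge z_g$ gives $\sum_{i\in I}c_i=0$, so $|I|\ge2$. This
holds for every minimizing set. As $e=-1$ on sets with one element, we conclude that
$e(I)\le-2$, that is, $\codim U_I\le|I|-2$.

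The indices outside $I$ again satisfy a relation~\eqref{plucker}. Repeating the argument,
we obtain a partition into blocks $I_1,\dots,I_h$ with these properties. Take
$U'=U_{I_1}\cap\dots\cap U_{I_h}$.
\end{proof}

\begin{prop}\label{prop-rows}
Let $M_{a,i}:U\to V$, for $1\le a\le\nu$ and $1\le i\le k$, be linear maps such that, for
every $p\ge0$, the sum $\sum_i\Lambda^pM_{a,i}$ does not depend on $a$. Then there are
indices $i_1,\dots,i_\nu$ such that $M_{1,i_1},\dots,M_{\nu,i_\nu}$ coincide on a subspace of
codimension at most $\nu(k-1)$.
\end{prop}

\begin{proof}
View the pairs $(a,i)$ as an array with $\nu$ rows. By induction on $a$, we construct a
subspace $U_a\subset U$ and a partition of the first $a$ rows into $h_a\ge1$ classes such
that:
\begin{enumerate}
\item[(i)] the maps belonging to one class coincide on $U_a$;
\item[(ii)] each class has the same positive number of elements in each of the $a$ rows;
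\item[(iii)] $\codim U_a\le a(k-1)-(h_a-1)$.
\end{enumerate}
For $a=1$ take $U_1=U$ and $k$ classes with one element each.

Assume the construction done for some $a<\nu$. Let $N_j:U_a\to V$ be the common restriction
of the maps in the $j$-th class, and let $m_j>0$ be the number of elements of this class in
a row. On $U_a$ one has
\[
\sum_{i=1}^k\Lambda^pM_{a+1,i}-\sum_{j=1}^{h_a}m_j\Lambda^pN_j=0
\qquad\text{for all }p\ge0 .
\]
Apply Lemma~\ref{lem-split} to these $k+h_a$ maps. It gives $h_{a+1}$ blocks and a subspace
$U_{a+1}$ of codimension at most $k+h_a-2h_{a+1}$ in $U_a$. Each block defines a new class,
made of its elements in row $a+1$ and of the old classes it contains. Property (i) is
clear, and (ii) holds because the coefficients in a block have sum zero. Finally
\begin{align*}
\codim U_{a+1}&\le a(k-1)-(h_a-1)+k+h_a-2h_{a+1}\\
&=(a+1)(k-1)-2(h_{a+1}-1),
\end{align*}
which implies (iii).

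For $a=\nu$, choose any class and one of its elements in each row.
\end{proof}

\subsection{Differences of points and the Albanese map}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-ab}}]
Let $\delta:A^\nu\to A^{\nu-1}$ be the difference map in the statement. By
Lemma~\ref{lem-families}(1), for the first assertion it suffices to show that
$d=\dim\delta(\Sigma_\nu)$ is at most $\nu(k-1)$ for each family of pencils of degree $k$.

By~\eqref{general}, we can choose $b\in B$ so that $\Phi$ is \'etale over $b$ and
$\delta\circ f_\nu$ has rank $d$ at every point of $\Phi^{-1}(b)$. Put $U=T_bB$, identify
the tangent spaces of $A$ with $V=T_0A$ by translation, and let $M_{a,i}:U\to V$ be the
differential of $x_{a,i}$ at $b$. Every element of $\Lambda^pV^*$ is a holomorphic form on
$A$. So, by Lemma~\ref{lem-trace}, the $M_{a,i}$ satisfy the hypothesis of
Proposition~\ref{prop-rows}. The subspace given by that proposition lies in the kernel of
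the differential of $\delta\circ(x_{1,i_1},\dots,x_{\nu,i_\nu})$. This differential has rank
$d$, and hence $d\le\nu(k-1)$.

If $\Sigma_\nu=A^\nu$, we obtain $(\nu-1)g\le\nu(k-1)$, that is, $k\ge g+1-g/\nu$. For
$\nu=g+1$ this gives $k>g$.
\end{proof}

\begin{cor}\label{cor-alb}
Let $Z\subset\Alb(X)$ be the Albanese image of a smooth projective variety $X$. Then
\[
\conngon(X)\ge\tfrac12\dim(Z-Z)+1 .
\]
In particular $\conngon(X)\ge n+1$ if $X$ is a product of $n$ curves of genus at least two,
or the $n$-th symmetric product of a curve of genus at least $2n$.
\end{cor}

\begin{proof}
Take a family of pencils of degree $k$ with $\Sigma_2=X\times X$, and compose $f$ with the
Albanese map. The preceding proof gives $\dim(Z-Z)\le2k-2$.

Let $C$ be a curve of genus at least $2n$. Its tangent directions in the Jacobian at $2n$
general points are independent, because the canonical image of $C$ is non-degenerate. So
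$\dim(Z-Z)=2n$ for the $n$-th symmetric product of $C$. The case $n=1$, applied to each
factor, gives the same equality for a product of $n$ curves.
\end{proof}

\section{Examples}\label{sec-examples}

The examples of equality are cyclic covers of rationally connected varieties. The next
proposition is an instance of the results of Koll\'ar and Larsen~\cite{kl} on quotients of
varieties with trivial canonical bundle. We include a proof, which follows their approach.

\begin{prop}\label{prop-rc}
Let $S$ be an elliptic curve or a projective K3 surface, with a faithful action of $\mu_k$
fixing pointwise a smooth irreducible divisor $F$. If $1\le n\le k-1$, the quotient of $S^n$
by the diagonal action is birational to a smooth rationally connected variety. Hence
$\gon_\nu(S^n)\le k$ for all $\nu$.
\end{prop}

\begin{proof}
Put $P=S^n$. Let $Z$ be a smooth projective model of the base of the maximal rationally
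connected fibration of a resolution of $P/\mu_k$, and suppose that $\dim Z>0$. Then $Z$ is
not uniruled~\cite{ghs}, so $K_Z$ is pseudo-effective~\cite{bdpp}.

Let $\cG\subset\Omega^1_P$ be the saturation of the pullback of $\Omega^1_Z$. Its
determinant is pseudo-effective, so $\cG$ has non-negative slope. Endow $P$ with the product
of Ricci-flat K\"ahler metrics on the factors. A saturated subsheaf of $\Omega^1_P$ of
non-negative slope is then a parallel subbundle (cf.~\cite[Ch.~V, \S8]{kobayashi}).
Moreover, the fibration is canonical, so $\cG$ is preserved by the automorphisms of $P$
which commute with $\mu_k$.

If $S$ is a K3 surface, the holonomy group is $SU(2)^n$. So $\cG$ is a sum of some of the
bundles $\mathrm{pr}_i^*\Omega^1_S$, and it is invariant under permutations of the factors.
If $S$ is an elliptic curve, take $F$ as its origin. Then $\cG$ corresponds to a subspace of
$\CC^n$ invariant under $GL_n(\ZZ)$. In both cases $\cG=\Omega^1_P$. Thus $Z$ is birational
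to $P/\mu_k$.

Let $\tilde P$ be the blow-up of $P$ along $F^n$, and let $D$ be the divisor over $F^n$. Then
$K_{\tilde P}=(n-1)D$. The group $\mu_k$ acts by scalars on the normal bundle of $F^n$, so
it fixes $D$ pointwise. Hence the Jacobian of the generically finite map
$\tilde P\dashrightarrow Z$ vanishes to order at least $k-1$ along $D$. The pullback of
$K_Z$ to $\tilde P$ is therefore $(n-k)D$ minus an effective divisor. Since $n<k$, this
class is not pseudo-effective, a contradiction.

So $Z$ is a point. The last assertion follows from Lemma~\ref{lem-families}(4).
\end{proof}

\subsection{Hilbert schemes of K3 surfaces}

Let $2\le k\le12$ and choose a multiple $m$ of $k$ with $7\le m\le12$. Let $S$ be the
relatively minimal elliptic surface
\[
y^2=x^3+x+t^m .
\]
At infinity, with $s=1/t$, the equation becomes $y^2=x^3+s^8x+s^{12-m}$. This equation is
minimal because $12-m\le5$, so $S$ is a K3 surface. The group $\mu_k$ acts by
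$t\mapsto\zeta t$, and it fixes pointwise the smooth fiber $t=0$.

The variety $S^{k-1}$ dominates $S^{[k-1]}$. So Proposition~\ref{prop-rc},
Lemma~\ref{lem-families}(3) and Theorem~\ref{thm-symp}(1) give
\[
\conngon(S^{[k-1]})=k,\qquad\text{whereas}\qquad\covgon(S^{[k-1]})=2 .
\]
Now let $n\ge k-1$. Fix $n-k+1$ general points of $S$, and let the other $k-1$ points move
along curves of gonality at most $k$ which connect general pairs of points of $S^{k-1}$. We
obtain curves of gonality at most $k$ through a general point of $S^{[n]}$ which sweep out
dimension $2k-2$. The corresponding pairs of points sweep out dimension $2n+2k-2$. This
completes the proof of Theorem~\ref{thm-symp}.

\subsection{Abelian varieties}\label{sec-ex-abelian}

A hyperelliptic curve of genus at least two in its Jacobian attains the bound $\nu(k-1)$ of
Theorem~\ref{thm-ab} for $k=2$ and every $\nu$. In particular, the Jacobian of a curve of
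genus two has connecting gonality $2=g/2+1$.

Finally, let $g\in\{1,2,3,5\}$ and let $E$ be an elliptic curve with an automorphism of
order $g+1$ fixing the origin. Proposition~\ref{prop-rc} and Theorem~\ref{thm-ab} give
\[
\gon_\nu(E^g)=g+1\qquad\text{for all }\nu\ge g+1 .
\]
For $g=2$ there are thus trigonal curves through any number of general points of $E^2$.
So families of trigonal curves modulo translation can have arbitrarily large dimension, and
an extension of Pirola's theorem to higher gonality cannot bound the number of parameters.

\end{document}
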